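\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\lbr}{[\![}
\newcommand{\rbr}{]\!]}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
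\newtheorem{ass}[theo]{Assumption}

\numberwithin{equation}{section}

\begin{document}

\title{$K$-theory of Kac--Moody groups \\ of indefinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19L64, 20G44, 55N20, 57T10, 14M15}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $G$ be the unitary form of the simply connected Kac--Moody group attached to an indecomposable generalized Cartan matrix $A$ of size $r$, and let $T$ be its maximal torus. When $A$ is of finite type, $G$ is a compact Lie group. Hodgkin's theorem \cite{Ho} then says that $K^*(G)$ is an exterior algebra on $r$ odd generators, and so has no torsion, whatever the torsion in $H^*(G;\ZZ)$. We study what becomes of this theorem when $A$ is of indefinite type. Outside of low ranks and of finitely many primes, the $p$-adic $K$-theory of $G$ is still torsion-free, but it has no odd part at all.

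The ordinary cohomology of these groups goes back to Kac and Peterson, see \cite{Ka85,Ki14}. For every prime $p$, the group $H^*(G;\Fp)$ has an exterior factor on $r$ odd generators, as in the compact case. Kostant and Kumar \cite{KK} described the $K$-theory of $G/T$ for all $A$, and recovered Hodgkin's theorem from it in finite type. The passage from $G/T$ to $G$ depends on the structure of $K^0(G/T)$ as a module over the representation ring of $T$. As far as we know, neither this structure nor the question of torsion in $K^*(G)$ has been settled for the groups of indefinite type.
\medskip

We prove the following, for $A$ of indefinite type.
\begin{enumerate}[leftmargin=*]
\item \label{main_item} Theorems \ref{main_theo} and \ref{almostall_theo}: suppose that $\rk A\geq 4$, or that $A$ is not symmetrizable. For all but finitely many primes $p$, we have $K^1(G;\Zp)=0$, and $K^0(G;\Zp)$ is torsion-free. It is the quotient of $K^0(G/T;\Zp)$ by the Chern classes of line bundles.
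\item Corollary \ref{En_cor}: for the groups $E_n$ with $n\geq 10$, this holds at every prime. Hence $K^0(G)$ is torsion-free and $K^1(G)$ is divisible.
\item Corollary \ref{Demazure_cor}: at the same primes, the dimension polynomials of Demazure modules span, modulo $p$, all functions on the weight lattice that are periodic modulo a power of $p$.
\item Theorem \ref{ranktwo_theo}: for $r=2$, the analogue of Hodgkin's theorem is false. The group $K^1(G;\Zp)$ has torsion for a set of primes of density at least $1/2$.
\item Proposition \ref{height_prop}: if $p$ divides no simple root, then the Morava $K$-theories of $G$ of height $n\geq r$ have a nonzero odd part.
\end{enumerate}

The paper is organized around one ideal. In section \ref{stable_sec}, we introduce the largest proper ideal $J$ of a formal group algebra that is stable under the Demazure operators. In section \ref{flag_sec}, we show that the odd cohomology of $G$ vanishes exactly when $J=0$. Sections \ref{parallel_sec} and \ref{descent_sec} prove that $J=0$ for the multiplicative formal group law, provided that the root system contains $p$-adically two parallel roots. Such roots are produced in section \ref{existence_sec}. The consequences for $K$-theory are drawn in section \ref{Ktheory_sec}, and the last section gives the cases in which we can show that $J\neq 0$.
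\medskip

It is worth explaining why $K$-theory behaves so differently from ordinary cohomology. On $H^*(BT;\Fp)$, the Weyl group acts through a finite quotient. It therefore has many invariants, and they are responsible for the odd generators of Kac and Peterson. On $K^0(BT;\ZZ/p)$, the action is faithful. This alone does not force $J$ to vanish, as the case $r=2$ shows. What does force it is a property of the multiplicative law: the invariant derivations satisfy $\partial^p=\partial$. It allows us to obtain these derivations as limits of $p^k$-th powers of Demazure-type operators. An ideal stable under all derivations is generated by $p$-th powers, and we conclude by descent along Frobenius.

Three questions are not settled here. The exceptional primes in \eqref{main_item} do occur (Example \ref{exceptional_ex}), and we do not determine them in general. For symmetrizable matrices of rank $3$, our method reaches a set of primes of density at least $1/2$, and almost all primes if there is an untwisted affine subdiagram. Finally, we prove no vanishing for the heights $2\leq n<r$.
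\medskip

We close with the sources of the tools that we use. Demazure operators for a general formal group law are due to Bressler and Evens \cite{BE}, and we use them in the form given in \cite{CPZ}. For Kac--Moody flag varieties, see also \cite{HHH,CZZ}. For the additive law, $J$ is the ideal of generalized invariants of Kac and Peterson, and Theorem \ref{free_theo} is the counterpart of their freeness theorem. The operator of section \ref{parallel_sec} is modelled on the $K$-homology of the affine Grassmannian \cite{BFM}. Using derivations and Frobenius descent to rule out invariant ideals is an idea from the theory of Iwasawa algebras \cite{AWZ}; compare also Chai's rigidity theorem \cite{Ch}. Those results concern reflexive or prime ideals, whereas the difficulty here lies with ideals of finite colength. Kitchloo's dominant $K$-theory \cite{Ki09} is an equivariant theory for proper $G$-spaces, and is different from the $K$-theory of the space $G$ considered here.

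%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Demazure operators and stable ideals} \label{stable_sec}

This section fixes the algebraic notation and defines the ideal $J$.
\medskip

Throughout, $A=(a_{ij})$ is an indecomposable generalized Cartan matrix of size $r\geq 2$, and $p$ is a prime. Let $\Lambda^\vee$ be the lattice with basis the simple coroots $\alpha_1^\vee,\dots,\alpha_r^\vee$, and let $\Lambda$ be the dual lattice, with dual basis $\varpi_1,\dots,\varpi_r$. The simple roots $\alpha_j\in\Lambda$ are given by $\pr{\alpha_j}{\alpha_i^\vee}=a_{ij}$. They are linearly dependent when $\det A=0$. The Weyl group $W$ is a Coxeter group generated by the reflections $s_i(\lambda)=\lambda-\pr{\lambda}{\alpha_i^\vee}\alpha_i$, and it acts faithfully on $\Lambda$ and $\Lambda^\vee$, see \cite[Ch.~3]{Ka90}.

Let $F$ be a one-dimensional commutative formal group law of finite height over $\Fp$. Its formal group algebra \cite[\S 2]{CPZ} is the local ring
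\[
S=\Fp\lbr x_1,\dots,x_r\rbr,
\]
with elements $x_\lambda$, $\lambda\in\Lambda$, defined by $x_{\varpi_i}=x_i$ and $x_{\lambda+\mu}=F(x_\lambda,x_\mu)$. We write $\mm$ for its maximal ideal and $\epsilon\colon S\to\Fp$ for the augmentation. The group $W$ acts by $w(x_\lambda)=x_{w\lambda}$.

\begin{lem} \label{regular_lem}
If $\lambda_1,\dots,\lambda_k\in\Lambda$ are linearly independent, then $x_{\lambda_1},\dots,x_{\lambda_k}$ is a regular sequence in $S$.
\end{lem}
\begin{proof}
We may assume that $k=r$. For some $N\geq 1$, the ideal generated by these elements contains all $x_{N\varpi_i}$. Since the height is finite, $x_{N\varpi_i}$ is a nonzero power series in $x_i$. So we have a system of parameters in a regular local ring.
\end{proof}

The reflection $s_i$ is the identity modulo $x_{\alpha_i}\neq 0$. We can therefore define the \emph{Demazure operator}
\[
\Delta_i(f)=\frac{f-s_i(f)}{x_{\alpha_i}}, \qquad f\in S.
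\]
It satisfies the Leibniz rule $\Delta_i(fg)=\Delta_i(f)g+s_i(f)\Delta_i(g)$, so $\Delta_i(\mm^{k+1})\subseteq\mm^k$.

Set $y_i=x_{\varpi_i}x_{s_i\varpi_i}$. Let $S_i\subset S$ be the closed subalgebra generated by $y_i$ and the $x_j$ with $j\neq i$.

\begin{lem} \label{rankone_lem}
The ring $S_i$ is a power series ring, and $S$ is a free $S_i$-module with basis $1,x_i$. For $f_0,f_1\in S_i$, we have $\Delta_i(f_0+f_1x_i)=f_1\Delta_i(x_i)$, and $\Delta_i(x_i)$ is a unit.
\end{lem}
\begin{proof}
We have $s_i\varpi_i\equiv-\varpi_i$ modulo the other fundamental weights. Hence the quotient of $S$ by the $r$ given generators of $S_i$ is $\Fp[x_i]/(x_i^2)$. They form a system of parameters, which gives the first claim. They are fixed by $s_i$, so $\Delta_i$ is $S_i$-linear. Finally, $x_i=F(s_i(x_i),x_{\alpha_i})$ shows that $\Delta_i(x_i)\equiv 1$ modulo $\mm$.
\end{proof}

\begin{defi}
An ideal $I\subseteq S$ is \emph{stable} if $\Delta_i(I)\subseteq I$ for all $i$. We denote by $J$ the sum of all proper stable ideals.
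\end{defi}

Since $J\subseteq\mm$, it is the largest proper stable ideal. Stable ideals are $W$-invariant, because $s_i=1-x_{\alpha_i}\Delta_i$.

\begin{lem} \label{stable_lem}
An ideal is stable if and only if, for each $i$, it is generated by elements fixed by $s_i$.
\end{lem}
\begin{proof}
The condition is sufficient by the Leibniz rule. Conversely, if a stable ideal contains $f_0+f_1x_i$ with $f_0,f_1\in S_i$, then it contains $f_1$ by Lemma \ref{rankone_lem}, and hence also $f_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From the flag variety to the group} \label{flag_sec}

We now show that $J$ controls the cohomology of $G/T$ as an $S$-module, and hence the parity of the cohomology of $G$.
\medskip

We use the following standard facts, see \cite{Ka85,Ku,Ki14}. The torus $T$ has character lattice $\Lambda$, and $G$ is a principal $T$-bundle over the flag variety $X=G/T$. The latter is a CW complex with one cell of dimension $2l(w)$ for each $w\in W$. We write $\sigma_w$ for the dual cohomology classes. For each $i$, there is a compact subgroup $G_i=T\cdot\mathrm{SU}(2)$ with roots $\pm\alpha_i$. The space $X_i=G/G_i$ also has only even cells, and its cohomology is identified with the span of the $\sigma_w$ such that $l(ws_i)>l(w)$.

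Let $L_\lambda=G\times_T\CC_\lambda$. For $j\neq i$, the line bundle $L_{\varpi_j}$ descends to $X_i$. The representation of $G_i$ with highest weight $\varpi_i$ defines a bundle of rank two on $X_i$. Its projectivization is $X\to X_i$, the tautological line bundle is $L_{\varpi_i}$, and its pull-back to $X$ is $L_{\varpi_i}\oplus L_{s_i\varpi_i}$.
\medskip

Let $h$ be one of the following $2$-periodic theories, with $h^0(\mathrm{pt})=\Fp$:
\begin{itemize}
\item complex $K$-theory with coefficients in $\ZZ/p$, with $F(x,y)=x+y-xy$;
\item periodic Morava $K$-theory of height $n$, with the Honda law $F$, whose $p$-series is $x^{p^n}$.
\end{itemize}
These theories are modules over complex cobordism, so they have Gysin sequences. On a complex of finite type with even cells, $h^1$ vanishes and $h^0$ is a completed base change of complex cobordism. In particular it is a commutative ring, even for $p=2$.

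Set $C=h^0(X)$ and $C_i=h^0(X_i)$. These rings are profinite. Let $C^{(d)}$ be the ideal of classes that vanish on the cells of dimension less than $2d$, so that $C^{(d)}/C^{(d+1)}=H^{2d}(X;\Fp)$, and define $C_i^{(d)}$ in the same way. The \emph{characteristic map}
\[
\chi\colon S\to C,\qquad x_\lambda\mapsto c_1(L_\lambda),
\]
sends $S_i$ to $C_i$, since $\chi(y_i)$ is the second Chern class of the above bundle. By the projective bundle theorem and Lemma \ref{rankone_lem},
\begin{equation} \label{descent_eq}
C=C_i\oplus C_i\,\chi(x_i)=S\otimes_{S_i}C_i.
\end{equation}
We let $\Delta_i$ act on $C$ as $\Delta_i\otimes 1$. Then $\chi$ commutes with $\Delta_i$.

\begin{lem} \label{separate_lem}
For every nonzero $c\in C$, some element $\Delta_{i_1}\cdots\Delta_{i_d}(c)$ with $d\geq 0$ lies outside $C^{(1)}$. In particular, $\chi(J)=0$.
\end{lem}
\begin{proof}
Suppose that $c\in C^{(d)}\setminus C^{(d+1)}$ with $d\geq 1$. Choose $w$ such that $\sigma_w$ occurs in the leading term of $c$, and $i$ such that $l(ws_i)<l(w)$. The projective bundle theorem in ordinary cohomology shows that $c=c_0+c_1\chi(x_i)$ with $c_0\in C_i^{(d)}$ and $c_1\in C_i^{(d-1)}$. The leading term of $c$ does not come from $X_i$, so $c_1\notin C^{(d)}$. As $\Delta_i(c)$ is a unit multiple of $c_1$, it lies in $C^{(d-1)}\setminus C^{(d)}$. The first claim follows by induction.

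If $f\in J$, then all elements $\Delta_{i_1}\cdots\Delta_{i_d}(f)$ lie in $\mm$, and $\chi(\mm)\subseteq C^{(1)}$. So $\chi(f)=0$.
\end{proof}

\begin{theo} \label{free_theo}
As an $S$-module, $C$ is isomorphic to a nonempty product of copies of $S/J$. In particular, $\ker\chi=J$.
\end{theo}
\begin{proof}
Let $M$ be a profinite $S$-module. An isomorphism $\Fp^B\simeq M/\mm M$, for a suitable set $B$, lifts to a continuous surjection $S^B\to M$ whose kernel $N$ lies in $\mm S^B$. Let $\fa(M)\subseteq\mm$ be the ideal generated by the coordinates of the elements of $N$. Since $S$ is noetherian, it is the smallest ideal $\fa$ such that $N\subseteq\fa S^B$. Any two such surjections are projective covers of $M$, so they differ by an isomorphism of their sources. Thus $\fa(M)$ depends only on $M$. The same definition applies over $S_i$.

The functor $S\otimes_{S_i}-$ is exact and commutes with products, and the rings $S_i$ and $S$ have the same residue field. By \eqref{descent_eq}, it turns a projective cover of $C_i$ into one of $C$. Hence
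\[
\fa(C)=\fa(C_i)\,S\qquad\text{for every } i.
\]
By Lemma \ref{stable_lem}, the ideal $\fa(C)$ is stable, so it is contained in $J$. It follows that $C/JC\simeq(S/J)^B$. But $JC=0$ by Lemma \ref{separate_lem}.
\end{proof}

\begin{cor} \label{parity_cor}
We have $h^1(G)=0$ if and only if $J=0$.
\end{cor}
\begin{proof}
The map $G\to X$ factors as a tower of circle bundles $G=Y_r\to\dots\to Y_0=X$ with Euler classes $x_r,\dots,x_1$. Consider the Gysin sequences
\[
h^1(Y_{k-1})\xrightarrow{x_k}h^1(Y_{k-1})\to h^1(Y_k)\to h^0(Y_{k-1})\xrightarrow{x_k}h^0(Y_{k-1})\to h^0(Y_k)\to h^1(Y_{k-1}).
\]
By induction on $k$, all groups $h^1(Y_k)$ vanish if and only if $x_1,\dots,x_r$ is a regular sequence on $C$. By Theorem \ref{free_theo}, this means that $S/J$ has depth $r$, that is, $J=0$.

It remains to see that $h^1(Y_k)=0$ implies $h^1(Y_{k-1})=0$. In this case $x_k$ is surjective on $h^1(Y_{k-1})$. This group is the inverse limit of the finite groups obtained by restricting to the skeleta of $X$, and $x_k$ is nilpotent on each of them. So it is zero.
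\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Parallel roots and derivations} \label{parallel_sec}

In this section we construct derivations of $S$ that preserve $J$.

\begin{ass}
In sections \ref{parallel_sec} to \ref{Ktheory_sec}, the law $F$ is the multiplicative one.
\end{ass}

Then $S=\varprojlim_k\Fp[\Lambda/p^k\Lambda]$ is the completed group algebra of $\Lambda_p=\Lambda\otimes\Zp$. We write $e^\lambda$, $\lambda\in\Lambda_p$, for the group elements, so that $x_\lambda=1-e^\lambda$. Set $\Lambda_p^\vee=\Lambda^\vee\otimes\Zp$. For $v\in\Lambda_p^\vee$, the formula
\[
\partial_v(e^\lambda)=\pr{\lambda}{v}\,e^\lambda
\]
defines a continuous derivation of $S$. It depends only on $v$ modulo $p$, and it satisfies $\partial_v^p=\partial_v$ and $w\partial_vw^{-1}=\partial_{wv}$.

\begin{defi}
A \emph{$p$-adic root} is a pair $(\alpha,a)\in\Lambda_p\times\Lambda_p^\vee$ in the closure of the set of all $(w\alpha_i,w\alpha_i^\vee)$ with $w\in W$ and $1\leq i\leq r$. Two $p$-adic roots $(\alpha,a)$ and $(\beta,b)$ are \emph{parallel} if $\pr{\alpha}{b}=\pr{\beta}{a}=2$.
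\end{defi}

For $m\in\Zp$ and $q\in 1+\mm$, set
\[
[m]_q=\sum_{j\geq 1}\tbinom{m}{j}(q-1)^{j-1},\qquad\text{so that}\quad (1-q)[m]_q=1-q^m.
\]
A $p$-adic root $(\alpha,a)$ satisfies $\pr{\alpha}{a}=2$. It defines a reflection $s_{\alpha,a}(\lambda)=\lambda-\pr{\lambda}{a}\alpha$ and an operator $\Delta_{\alpha,a}=x_\alpha^{-1}(1-s_{\alpha,a})$ on $S$. This operator sends $\mm^{k+1}$ to $\mm^k$, and
\begin{equation} \label{Delta_eq}
\Delta_{\alpha,a}(e^\lambda)=[-\pr{\lambda}{a}]_{e^\alpha}\,e^\lambda.
\end{equation}

\begin{lem} \label{padic_lem}
For every $p$-adic root $(\alpha,a)$, the operators $\Delta_{\alpha,a}$ and $s_{\alpha,a}$ preserve $J$.
\end{lem}
\begin{proof}
For $(w\alpha_i,w\alpha_i^\vee)$, the first operator is $w\Delta_iw^{-1}$, which preserves $J$. For fixed $f\in S$, the element $\Delta_{\alpha,a}(f)$ depends continuously on $(\alpha,a)$. Indeed, this is clear from \eqref{Delta_eq} if $f\in\Fp[\Lambda]$, and $\Delta_{\alpha,a}(f)$ modulo $\mm^k$ depends only on $f$ modulo $\mm^{k+1}$. Since ideals of $S$ are closed, $\Delta_{\alpha,a}$ preserves $J$. So does $s_{\alpha,a}=1-x_\alpha\Delta_{\alpha,a}$.
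\end{proof}

\begin{prop} \label{derivation_prop}
Let $(\alpha,a)$ and $(\beta,b)$ be parallel $p$-adic roots. Set $v=a-b$ and
\[
E=(\Delta_{\beta,b}-\Delta_{\alpha,a})\circ s_{\alpha,a}.
\]
Then $E^{p^k}(f)$ converges to $\partial_v(f)$ for every $f\in S$. In particular, $\partial_v(J)\subseteq J$.
\end{prop}
\begin{proof}
Set $\delta=\alpha-\beta$ and $z=x_\delta$; we allow $\delta=0$. Since the roots are parallel,
\[
\pr{\delta}{a}=\pr{\delta}{b}=0\qquad\text{and}\qquad\pr{\alpha}{v}=\pr{\beta}{v}=0.
\]
Hence $E$ and $\partial_v$ commute with multiplication by $z$. Moreover, $E(e^\lambda)$ is the product of $e^\lambda$ and a power series in $x_\alpha$ and $x_\beta$, and $\partial_v$ kills such series. So $E$ commutes with $\partial_v$.

We compute $E$ modulo $z$. Put $q=e^\alpha$, so that $e^\beta\equiv q$. For $\lambda\in\Lambda_p$, put $m=\pr{\lambda}{a}$ and $m'=\pr{\lambda}{b}$. By \eqref{Delta_eq},
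\[
(\Delta_{\beta,b}-\Delta_{\alpha,a})(e^\lambda)\equiv\big([-m']_q-[-m]_q\big)e^\lambda=[m-m']_q\,q^{-m}e^\lambda=[\pr{\lambda}{v}]_q\,s_{\alpha,a}(e^\lambda).
\]
Replace $\lambda$ by $s_{\alpha,a}\lambda$, which does not change $\pr{\lambda}{v}$. We get
\begin{equation} \label{diagonal_eq}
E(e^\lambda)\equiv[\pr{\lambda}{v}]_q\,e^\lambda\pmod{z}.
\end{equation}

Let $N=E-\partial_v$. By \eqref{diagonal_eq} and $\pr{\alpha}{v}=0$, the operator induced by $N$ on $S/zS$ commutes with multiplication by $q$, hence by $x_\alpha$. Its image consists of multiples of $x_\alpha$, because $[m]_q\equiv m$ modulo $x_\alpha$. Therefore
\begin{equation} \label{nil_eq}
N^k(S)\subseteq zS+\mm^k\qquad\text{for all } k.
\end{equation}

We claim that for all $j,M\geq 1$, there is a $k$ with $N^k(S)\subseteq z^jS+\mm^M$. For $j=1$, this is \eqref{nil_eq}. Suppose that $k$ works for $j$ and $M$. Since $N$ commutes with $z$ and sends $\mm^{l+1}$ to $\mm^l$, we obtain from \eqref{nil_eq} that
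\[
N^{2k+M}(S)\subseteq N^k(zS+\mm^{k+M})\subseteq z^{j+1}S+\mm^M.
\]
This proves the claim. Taking $j=M$, we see that $N^k(S)\subseteq\mm^M$ for all large $k$.

The operators $\partial_v$ and $N$ commute, and we are in characteristic $p$. Thus
\[
E^{p^k}=\partial_v^{p^k}+N^{p^k}=\partial_v+N^{p^k},
\]
which converges to $\partial_v$. The last statement follows from Lemma \ref{padic_lem}, as $J$ is closed.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Frobenius descent} \label{descent_sec}

We next show that a single derivation of this kind is enough to force $J=0$.

\begin{defi} \label{admissible_defi}
The prime $p$ is \emph{admissible} for $A$ if
\begin{enumerate}
\item \label{entries_item} $p$ divides no nonzero entry $a_{ij}$ with $i\neq j$;
\item \label{pair_item} there are parallel $p$-adic roots $(\alpha,a)$, $(\beta,b)$ and an index $j$ such that $\pr{\alpha_j}{a-b}\notin p\Zp$.
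\end{enumerate}
\end{defi}

\begin{lem} \label{allder_lem}
If $p$ is admissible, then $\partial_v(J)\subseteq J$ for all $v\in\Lambda^\vee$.
\end{lem}
\begin{proof}
The classes of the $v$ with this property form a $W$-invariant subspace $U$ of $\Lambda^\vee/p\Lambda^\vee$. If $v\in U$ and $\pr{\alpha_j}{v}\neq 0$ in $\Fp$, then $v-s_jv=\pr{\alpha_j}{v}\alpha_j^\vee$ shows that $\alpha_j^\vee\in U$. By Proposition \ref{derivation_prop} and condition \eqref{pair_item}, $U$ contains a simple coroot. By condition \eqref{entries_item}, it then contains the neighbours of this coroot in the Dynkin diagram. The diagram is connected, so $U$ is the whole space.
\end{proof}

\begin{theo} \label{vanishing_theo}
If $p$ is admissible, then $J=0$.
\end{theo}
\begin{proof}
Let $S^p\subset S$ be the subring of $p$-th powers. We have
\[
S=\bigoplus_{\lambda\in\Lambda/p\Lambda}e^\lambda S^p,
\]
and this is the decomposition of $S$ into joint eigenspaces of the $\partial_v$. By Lemma \ref{allder_lem}, $J$ contains the components of each of its elements. Since the $e^\lambda$ are units, $J$ is generated by $J\cap S^p$. In other words, it is generated by the $p$-th powers of the elements of the proper ideal
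\[
J'=\{g\in S\mid g^p\in J\}.
\]

Let us check that $J'$ is stable. For $g\in J'$, the ideal $J$ contains
\[
\Delta_i(g^p)=x_{\alpha_i}^{p-1}\,\Delta_i(g)^p=\sum_{k=0}^{p-1}e^{k\alpha_i}\,\Delta_i(g)^p.
\]
We have $\alpha_i\notin p\Lambda$ by condition \eqref{entries_item}, because the vertex $i$ has a neighbour. So the terms of this sum lie in different components. Hence $\Delta_i(g)^p\in J$, that is, $\Delta_i(g)\in J'$.

By maximality of $J$, we get $J'\subseteq J$. Thus $J$ is generated by $p$-th powers of its own elements. This gives $J\subseteq\mm J$, and $J=0$ by Nakayama's lemma.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of parallel roots} \label{existence_sec}

This section provides admissible primes. For many groups, parallel roots can be read off from the Dynkin diagram.

\begin{ex} \label{affine_ex}
Suppose that the diagram of $A$ properly contains an untwisted affine diagram. Let $\alpha_0$ be its affine simple root, and let $\theta$ be the highest root of its finite part. Then $(\alpha_0,\alpha_0^\vee)$ and $(-\theta,-\theta^\vee)$ are parallel. The difference of the coroots is the canonical central element $c=\alpha_0^\vee+\theta^\vee$ of the affine subdiagram, all of whose coefficients are positive. If $j$ is a vertex outside the subdiagram and adjacent to it, then $\pr{\alpha_j}{c}<0$. So $p$ is admissible as soon as it divides neither $\pr{\alpha_j}{c}$ nor any nonzero off-diagonal entry of $A$.

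The diagram $E_n$ with $n\geq 10$ is simply laced, and it contains $E_9=E_8^{(1)}$ with a further vertex $j$ attached to the affine one. Here $\pr{\alpha_j}{c}=-1$, so every prime is admissible.
\end{ex}

In general, parallel roots only appear after $p$-adic completion. To find them, we use three known results.

\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item \label{MV_item} An irreducible, finitely generated Coxeter group that is neither finite nor affine has a subgroup of finite index with a nonabelian free quotient \cite{MV}.
\item \label{BH_item} Let $V$ be a complex vector space. A connected algebraic subgroup of $\SL(V)$ that acts irreducibly and is normalized by a reflection of order two is $\SL(V)$, or $\SO(V)$ for some nondegenerate quadratic form \cite[Prop.~6.4]{BH}.
\item \label{strong_item} Let $\mathbf{H}\subseteq\GL_N$ be a connected, simply connected semisimple group over $\QQ$, and let $\Gamma\subseteq\mathbf{H}(\QQ)$ be finitely generated and Zariski dense. For all but finitely many $p$, the $p$-adic closure of $\Gamma$ is $\mathbf{H}(\Zp)$, see \cite[Thm.~5.4]{No} and \cite{We}.
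\end{enumerate}

Let $Z\subseteq\Lambda^\vee$ be the common kernel of the simple roots. The lattice $M=\Lambda^\vee/Z$ has the same rank as $A$, and the roots are linear forms on it. Set $V=M\otimes\CC$, and let $\mathbf{H}$ be the identity component of the Zariski closure of the image of $W$ in $\GL(V)$. The next lemma is a case of the results of \cite{BdH,ADLM}; we include a short proof.

\begin{lem} \label{Zariski_lem}
Let $A$ be of indefinite type, with $r\geq 3$. Then either $\mathbf{H}=\SL(V)$ with $\dim V\geq 2$, or $\mathbf{H}=\SO(V)$ with $\dim V\geq 3$. In the second case, the quadratic form can be chosen rational and $W$-invariant, and $A$ is symmetrizable.
\end{lem}
\begin{proof}
The Coxeter group $W$ is neither finite nor affine. Otherwise, as $r\geq 3$, all orders $m_{ij}$ of the $s_is_j$ would be finite, and the Coxeter graph would be a tree or a simply laced cycle. Then $A$ would be conjugate, by a positive diagonal matrix, to the positive semidefinite matrix $(-2\cos(\pi/m_{ij}))$, and would not be of indefinite type.

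By \ref{MV_item}, $W$ is not virtually solvable. The kernel of $W\to\GL(V)$ is abelian, since it acts trivially on both $Z$ and $\Lambda^\vee/Z$. So $\mathbf{H}$ is not abelian.

The argument of Lemma \ref{allder_lem} shows that $W$ acts irreducibly on $V$. Suppose that $U\neq V$ is an irreducible $\mathbf{H}$-submodule. Then $s_iU\neq U$ for some $i$, so $U\cap s_iU=0$. Thus $U$ meets the fixed hyperplane of $s_i$ trivially, and is a line. As $V$ is the sum of the translates of $U$, the group $\mathbf{H}$ is abelian, a contradiction. Hence $\mathbf{H}$ is irreducible, and \ref{BH_item} applies. The bounds on $\dim V$ hold because $\mathbf{H}$ is not abelian.

In the orthogonal case, the $\mathbf{H}$-invariant form $(\ ,\ )$ is unique up to a scalar, so each $s_i$ multiplies it by a constant. The form is nonzero on the fixed hyperplane of $s_i$, so this constant is $1$. The line of $W$-invariant forms is defined over $\QQ$. Finally, $s_i$ is an orthogonal reflection, so $\pr{\alpha_i}{y}=2(\alpha_i^\vee,y)/(\alpha_i^\vee,\alpha_i^\vee)$ for all $y$. This shows that $A$ is symmetrizable.
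\end{proof}

\begin{theo} \label{almostall_theo}
Let $A$ be of indefinite type, with $r\geq 3$.
\begin{enumerate}
\item If $\rk A\geq 4$, or if $A$ is not symmetrizable, then all but finitely many primes are admissible.
\item In every case, the admissible primes contain a set of density at least $1/2$.
\end{enumerate}
\end{theo}
\begin{proof}
Let $\tilde{\mathbf{H}}$ be $\SL(V)$ or $\Spin(V)$, according to Lemma \ref{Zariski_lem}. A subgroup of finite index in the image of $W$ lifts to $\tilde{\mathbf{H}}(\QQ)$, since the spinor norm has finite image on a finitely generated group. We apply \ref{strong_item} to its preimage. Set $M_p=M\otimes\Zp$ and $(\alpha,a)=(\alpha_1,\alpha_1^\vee)$. After discarding finitely many primes, we may assume the following:
\begin{itemize}
\item $p$ is odd and satisfies condition \eqref{entries_item} of Definition \ref{admissible_defi};
\item the simple roots span $\Hom(M,\Fp)$;
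\item the closure of the image of $W$ in $\GL(M_p)$ contains the image of $\tilde{\mathbf{H}}(\Zp)$;
\item in the orthogonal case, the form is unimodular on $M_p$ and $(a,a)\in\Zp^\times$.
\end{itemize}
Note that $M_p=\Zp a\oplus\ker\alpha$. We look for an element $g$ in the image of $\tilde{\mathbf{H}}(\Zp)$ and a vector $u\in\ker\alpha$, nonzero modulo $p$, such that
\begin{equation} \label{g_eq}
g(a)=a+2u\qquad\text{and}\qquad g(u)=u.
\end{equation}

If $\mathbf{H}=\SL(V)$, take any such $u$ and $g(y)=y+\pr{\alpha}{y}u$.

If $\mathbf{H}=\SO(V)$, suppose that the unimodular lattice $\ker\alpha=a^\perp$ contains an isotropic vector $u$ that is nonzero modulo $p$. Let $g=s_{a+u}s_a$ be the product of the orthogonal reflections in $a+u$ and $a$. These vectors have the same length, which is a unit, so $g$ lifts to $\Spin(V)(\Zp)$. It satisfies \eqref{g_eq}. By Hensel's lemma, $u$ exists as soon as $a^\perp$ is isotropic modulo $p$. This is always so when $\dim V\geq 4$. When $\dim V=3$, it means that a fixed nonzero rational number is a square modulo $p$, which holds for a set of primes of density at least $1/2$.

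Given $g$ and $u$, choose elements $w_k\in W$ whose images converge to $g$. By compactness, we may assume that $(w_k\alpha,w_ka)$ converges to a $p$-adic root $(\beta,b)$. The image of $b$ in $M_p$ is $a+2u$, and $\beta=\alpha\circ g^{-1}$. Hence
\[
\pr{\alpha}{b}=\pr{\alpha}{a+2u}=2\qquad\text{and}\qquad\pr{\beta}{a}=\pr{\alpha}{a-2u}=2,
\]
so the two roots are parallel. Finally, $\pr{\alpha_j}{a-b}=-2\pr{\alpha_j}{u}$ is a unit for some $j$. Thus $p$ is admissible. Under the hypothesis of the first statement, the case $\mathbf{H}=\SO_3$ does not occur, and the theorem follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$K$-theory of the group} \label{Ktheory_sec}

We can now compute the $K$-theory of $G$. The same argument covers its quotients by subgroups of $T$, and in particular the groups that are not simply connected. Here $K^*$ denotes representable $K$-theory, and $x_\lambda$ also stands for $1-[L_\lambda]$.

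\begin{theo} \label{main_theo}
Let $p$ be admissible for $A$, and let $H$ be a closed subgroup of $T$. Then $K^1(G/H;\Zp)=0$, and pull-back induces an isomorphism
\[
K^0(G/T;\Zp)\big/\big(x_\lambda \;:\; \lambda|_H=1\big)\;\xrightarrow{\ \sim\ }\;K^0(G/H;\Zp).
\]
This ring is torsion-free. In particular, these statements hold for $G$ itself.
\end{theo}
\begin{proof}
Let $\lambda_1,\dots,\lambda_k$ be a basis of the lattice of characters trivial on $H$. Then $G/H\to X$ is a tower of circle bundles $Y_k\to\dots\to Y_0=X$, with Euler classes $x_{\lambda_k},\dots,x_{\lambda_1}$. Set
\[
B_j=K^0(X;\Zp)/(x_{\lambda_1},\dots,x_{\lambda_j}).
\]
These are pro-$p$ groups, with $B_j/p=C/(x_{\lambda_1},\dots,x_{\lambda_j})$, and $B_0$ is torsion-free because $X$ has even cells. By Theorems \ref{free_theo} and \ref{vanishing_theo}, $C$ is a product of copies of $S$. So $x_{\lambda_{j+1}}$ is injective on $B_j/p$ by Lemma \ref{regular_lem}.

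If $B_j$ is torsion-free, it follows that $x_{\lambda_{j+1}}$ is injective on $B_j$, with torsion-free cokernel $B_{j+1}$. By induction and the Gysin sequence, we get $K^1(Y_j;\Zp)=0$ and $K^0(Y_j;\Zp)=B_j$ for all $j$.
\end{proof}

\begin{cor} \label{En_cor}
Let $G$ be of type $E_n$ with $n\geq 10$. Then Theorem \ref{main_theo} holds for every prime. The group $K^0(G)$ is torsion-free, and $K^1(G)$ is divisible. Every class in $K^1(G)$ vanishes on every finite complex mapping to $G$.
\end{cor}
\begin{proof}
Every prime is admissible by Example \ref{affine_ex}. Hence $K^1(G;\ZZ/p)=0$ for all $p$, by Corollary \ref{parity_cor} and Theorem \ref{vanishing_theo}. Now use the exact sequence
\[
0\to K^1(G)/p\to K^1(G;\ZZ/p)\to K^0(G)[p]\to 0.
\]
The last claim holds because a divisible group has no nonzero map to a finitely generated one.
\end{proof}

\begin{rem}
One admissible prime suffices to show that every continuous map from $G$ to the infinite unitary group is zero on homotopy groups. Indeed, $K^1(S^k)$ injects into $K^1(S^k;\Zp)$. By Theorem \ref{almostall_theo}, this applies to all groups of indefinite type with $r\geq 3$.
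\end{rem}

The vanishing of $J$ also has a meaning in representation theory. On $\ZZ[\Lambda]$, let
\[
D_i(f)=\frac{f-e^{-\alpha_i}s_i(f)}{1-e^{-\alpha_i}}.
\]
These operators are idempotent and satisfy the braid relations, so their products are the operators $D_w$, $w\in W$. Let $d_w(\lambda)$ be the sum of the coefficients of $D_w(e^\lambda)$. For dominant $\lambda$, it is the dimension of the Demazure module attached to $w$ and $\lambda$, by the Demazure character formula \cite[\S 8.2]{Ku}.

\begin{cor} \label{Demazure_cor}
Let $p$ be admissible. The reductions of the $d_w$ modulo $p$ span the space of all functions $\Lambda\to\Fp$ that factor through $\Lambda/p^k\Lambda$ for some $k$.
\end{cor}
\begin{proof}
This space is the continuous dual of $S$, and $d_w$ corresponds to $\epsilon\circ D_w$. So it suffices to show that an element $f\in S$ killed by all $\epsilon\circ D_w$ is zero. Since $D_i=1-\Delta_i$ on $S$, all elements $\Delta_{i_1}\cdots\Delta_{i_d}(f)$ lie in $\mm$. By Lemma \ref{separate_lem}, $f$ lies in $\ker\chi$, which is $J=0$.
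\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rank two, small primes and large heights} \label{limits_sec}

We end with three situations in which a nonzero proper stable ideal can be written down. The first one produces torsion.

\begin{theo} \label{ranktwo_theo}
Let $r=2$ and $m=a_{12}a_{21}\geq 5$. Let $p$ be an odd prime such that $m(m-4)$ is a nonzero square modulo $p$. Then $K^1(G;\Zp)$ contains an element of order $p$.
\end{theo}
\begin{proof}
Take the multiplicative law. The element $g=s_1s_2$ has characteristic polynomial $t^2-(m-2)t+1$, of discriminant $m(m-4)$. So it has eigenvalues $u,u^{-1}\in\Zp^\times$ that are distinct modulo $p$. Since $s_1gs_1=g^{-1}$, there is a basis $\mu,\nu$ of $\Lambda_p$ with $g\mu=u\mu$, $g\nu=u^{-1}\nu$ and $\nu=s_1\mu$. Set $x=x_\mu$, $y=x_\nu$ and
\[
I=(xy,\;x^{p-1}+y^{p-1})\subset S=\Fp\lbr x,y\rbr.
\]
The reflection $s_1$ fixes both generators. Next, $g(x)$ is a power series in $x$ with linear term $ux$, and $g(y)$ is a power series in $y$ with linear term $u^{-1}y$. As $x^p$ and $y^p$ lie in $\mm I$, the element $g$ fixes both generators modulo $\mm I$. The same is then true of $s_2$. Replacing each generator $f$ by $\frac12(f+s_2f)$, we obtain generators fixed by $s_2$. By Lemma \ref{stable_lem}, $I$ is stable. It contains a power of $\mm$, so $x_1$ and $x_2$ are nilpotent on $C$ by Lemma \ref{separate_lem}.

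On the other hand, $x_1$ is injective on $\hat C=K^0(X;\Zp)$. To see this, it suffices to check that multiplication by $\sigma_{s_1}$ is injective on $H^*(X;\Zp)$. For $d\geq 1$, let $\sigma_{d,i}$ be the class of the element of length $d$ whose reduced word ends with $s_i$. The Chevalley formula \cite[\S 11.1]{Ku} gives
\[
\sigma_{s_1}\sigma_{d,1}=k_d\,\sigma_{d+1,1}\qquad\text{and}\qquad\sigma_{s_1}\sigma_{d,2}=\sigma_{d+1,1}+k'_d\,\sigma_{d+1,2}.
\]
Here $k_d$ and $k'_d$ are the values of $\varpi_1$ on positive coroots that are not simple, so they are positive. Injectivity follows.

Let $B=\hat C/x_1\hat C$. The two Gysin sequences now identify $K^1(G;\Zp)$ with the kernel of $x_2$ on $B$. As $x_1$ is not injective on $C=\hat C/p$, we can find $c\notin p\hat C$ and $c'$ with $x_1c=pc'$. The class of $c'$ in $B$ is nonzero, since $c'=x_1c''$ would give $c=pc''$. So $B[p]\neq 0$. This group is a $C$-module, so $x_2$ is nilpotent on it, and has a nonzero kernel there.
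\end{proof}

The second one shows that Theorem \ref{main_theo} can fail at any prescribed finite set of primes, in every rank.

\begin{ex} \label{exceptional_ex}
Suppose that $p$ divides all $a_{ij}$ with $i\neq j$. Then $s_i\varpi_i=-\varpi_i+p\mu$, where $\mu$ is a combination of the $\varpi_j$ with $j\neq i$. Hence $y_i$ is a unit multiple of $x_i^2$ modulo the $x_j^2$ with $j\neq i$. So the ideal $(x_1^2,\dots,x_r^2)$ is generated by elements of $S_i$ for each $i$, and it is stable. By Corollary \ref{parity_cor}, we have $K^1(G;\ZZ/p)\neq 0$.
\end{ex}

The last one concerns Morava $K$-theory. The ideal that we use is modelled on Drinfeld level structures \cite{Dr}.

\begin{prop} \label{height_prop}
Suppose that no simple root lies in $p\Lambda$. If $h$ is Morava $K$-theory of height $n\geq r$, then $h^1(G)\neq 0$.
\end{prop}
\begin{proof}
Let $\fb=(x_1^{p^n},\dots,x_r^{p^n})$. This ideal is generated by the $p^n$-th powers of any system of generators of $\mm$, so it is $W$-invariant. Modulo $\fb$, the element $x_\lambda$ depends only on the class of $\lambda$ in $\Lambda/p\Lambda$. Thus the monic polynomial
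\[
P(t)=\prod_{0\neq\lambda\in\Lambda/p\Lambda}(t-x_\lambda)\;\in\;(S/\fb)[t]
\]
is well defined and has $W$-invariant coefficients. Let $I\subseteq\mm$ be the ideal generated by the $x_j^{p^n}$ and by lifts of the non-leading coefficients of $P$.

Fix $i$. As $P(x_{\alpha_i})=0$, we have $x_{\alpha_i}^{p^r-1}\in I$. Moreover, $x_{\alpha_i}$ is part of a minimal system of generators of $\mm$, so
\[
\{f\in S\mid x_{\alpha_i}f\in\fb\}=\fb+\big(x_{\alpha_i}^{p^n-1}\big)\subseteq I.
\]
Each of the chosen generators $f$ of $I$ satisfies $f-s_i(f)\in\fb$, and hence $\Delta_i(f)\in I$. By the Leibniz rule, $I$ is stable. So $J\neq 0$, and we conclude by Corollary \ref{parity_cor}.
\end{proof}

\begin{thebibliography}{ADLM}

\bibitem[ADLM]{ADLM} J.~Audibert, S.~Douba, G.-S.~Lee, L.~Marquis, \emph{Zariski-closures of linear reflection groups}, preprint, 2025.

\bibitem[AWZ]{AWZ} K.~Ardakov, F.~Wei, J.~J.~Zhang, \emph{Reflexive ideals in Iwasawa algebras}, Adv. Math. \textbf{218} (2008), 865--901.

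\bibitem[BdH]{BdH} Y.~Benoist, P.~de la Harpe, \emph{Adh\'erence de Zariski des groupes de Coxeter}, Compos. Math. \textbf{140} (2004), 1357--1366.

\bibitem[BE]{BE} P.~Bressler, S.~Evens, \emph{The Schubert calculus, braid relations, and generalized cohomology}, Trans. Amer. Math. Soc. \textbf{317} (1990), 799--811.

\bibitem[BFM]{BFM} R.~Bezrukavnikov, M.~Finkelberg, I.~Mirkovi\'c, \emph{Equivariant homology and $K$-theory of affine Grassmannians and Toda lattices}, Compos. Math. \textbf{141} (2005), 746--768.

\bibitem[BH]{BH} F.~Beukers, G.~Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. \textbf{95} (1989), 325--354.

\bibitem[Ch]{Ch} C.-L.~Chai, \emph{A rigidity result for $p$-divisible formal groups}, Asian J. Math. \textbf{12} (2008), 193--202.

\bibitem[CPZ]{CPZ} B.~Calm\`es, V.~Petrov, K.~Zainoulline, \emph{Invariants, torsion indices and oriented cohomology of complete flags}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), 405--448.

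\bibitem[CZZ]{CZZ} B.~Calm\`es, K.~Zainoulline, C.~Zhong, \emph{Formal affine Demazure and Hecke algebras of Kac--Moody root systems}, Algebr. Represent. Theory \textbf{23} (2020), 1031--1050.

\bibitem[Dr]{Dr} V.~G.~Drinfeld, \emph{Elliptic modules}, Mat. Sb. (N.S.) \textbf{94} (1974), 594--627.

\bibitem[HHH]{HHH} M.~Harada, A.~Henriques, T.~Holm, \emph{Computation of generalized equivariant cohomologies of Kac--Moody flag varieties}, Adv. Math. \textbf{197} (2005), 198--221.

\bibitem[Ho]{Ho} L.~Hodgkin, \emph{On the $K$-theory of Lie groups}, Topology \textbf{6} (1967), 1--36.

\bibitem[Ka85]{Ka85} V.~G.~Kac, \emph{Constructing groups associated to infinite-dimensional Lie algebras}, in: Infinite-dimensional groups with applications, MSRI Publ. \textbf{4}, Springer, 1985, 167--216.

\bibitem[Ka90]{Ka90} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

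\bibitem[Ki09]{Ki09} N.~Kitchloo, \emph{Dominant $K$-theory and integrable highest weight representations of Kac--Moody groups}, Adv. Math. \textbf{221} (2009), 1191--1226.

\bibitem[Ki14]{Ki14} N.~Kitchloo, \emph{On the topology of Kac--Moody groups}, Math. Z. \textbf{276} (2014), 727--756.

\bibitem[KK]{KK} B.~Kostant, S.~Kumar, \emph{$T$-equivariant $K$-theory of generalized flag varieties}, J. Differential Geom. \textbf{32} (1990), 549--603.

\bibitem[Ku]{Ku} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Progr. Math. \textbf{204}, Birkh\"auser, 2002.

\bibitem[MV]{MV} G.~A.~Margulis, \`E.~B.~Vinberg, \emph{Some linear groups virtually having a free quotient}, J. Lie Theory \textbf{10} (2000), 171--180.

\bibitem[No]{No} M.~V.~Nori, \emph{On subgroups of $\mathrm{GL}_n(\mathbb{F}_p)$}, Invent. Math. \textbf{88} (1987), 257--275.

\bibitem[We]{We} B.~Weisfeiler, \emph{Strong approximation for Zariski-dense subgroups of semi-simple algebraic groups}, Ann. of Math. (2) \textbf{120} (1984), 271--315.

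\end{thebibliography}

\end{document}
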